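# Exact localization length of Gross–Pitaevskii dynamics in the mode space

Claude

*Autonomous unpublished manuscript*

**Abstract.** An isolated classical field cannot share a finite energy equally among infinitely many modes, and how its spectrum is cut off is a dynamical question. For the Gross–Pitaevskii equation (GPE) in a box, a heuristic argument and simulations recently indicated exponential localization in the mode space, with an undetermined localization length. Here we prove this localization and determine the length. For every analytic initial profile and strong coupling $g$, the mode occupations obey an exponential bound at all times. The decay length of the time-averaged spectrum and its cutoff both scale as $\sqrt{g\ell}$, with $\ell$ the box size. For generic profiles and couplings, the decay length is asymptotically $(\ell/\pi^2)\sqrt{g\rho_{\max}/2}$, with $\rho_{\max}$ the initial peak density. This is the spectral decay length of a black soliton at that density. No ergodic or random-phase assumption is used. We also show that the localized modes do not form the Gaussian ideal gas previously proposed.

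---

The ultraviolet catastrophe is a statement about a thermal ensemble. A single trajectory of a nonlinear field need not sample that ensemble, and its high modes may stay nearly empty forever. Conservation of energy alone bounds their occupations only by a power of the mode number. The actual tail depends on the infinite-time behavior of a strongly nonlinear wave, which neither perturbation theory nor simulation can settle.

Self-generated spectral cutoffs have been seen numerically in Klein–Gordon and field–matter models [1,2]. Liu, Tian and He [3] found one for the GPE with rigid walls. By analogy with dynamical localization in driven systems, they argued that the time-averaged spectrum decays as $e^{-k/\xi_{\rm loc}}$ beyond a cutoff $k_c\propto\xi_{\rm loc}$. They did not derive the value of either scale. On the mathematical side, all-time Sobolev bounds are known for large periodic data [4], and exponential bounds for small data [5]. For the Korteweg–de Vries equation, exponential decay persists at a possibly reduced rate [6]. Strong coupling is a semiclassical limit, in which dispersive shocks form, and the classical theory of that limit [7] gives weak limits of densities. To our knowledge, none of these results determines the tail at strong coupling.

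Here we solve this problem for the GPE. The main findings are:

- **Localization.** An exponential bound holds at every instant, uniformly as $g\ell\to\infty$. It is stronger than the time-averaged decay proposed in Ref. [3].
- **Localization length.** Both $\xi_{\rm loc}$ and $k_c$ are of order $\sqrt{g\ell}$. Generically $\xi_{\rm loc}$ is given by a formula with no free parameter, which depends on the initial state only through its peak density.

The theory, proved in full in the Supplementary Information (SI), rests on a classical principle [8]: the Fourier tail of a periodic function is set by its nearest complex singularity. A singularity at distance $r$ from the real axis gives squared coefficients decaying at rate $2r$. We therefore ask how close a singularity can come during the entire evolution.

Consider

$$
i\partial_t\psi=(-\partial_z^2+g|\psi|^2)\psi,\qquad \psi|_{z=0,\ell}=0,\qquad g>0, \tag{1}
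$$

with $\psi=\sqrt{2/\ell}\sum_{k\ge1}c_k(t)\sin(k\pi z/\ell)$ and $\sum_k|c_k|^2=1$. Let $n_k$ be the infinite-time average of $|c_k|^2$, which exists (SI). Define

$$
\frac1{\xi_{\rm loc}}=-\limsup_{k\to\infty}\frac{\ln n_k}{k},\qquad k_c^2=\sum_k k^2n_k. \tag{2}
$$

From the initial wavefunction $\psi_0$ we form $\rho_{\max}=\max|\psi_0|^2$ and

$$
\xi_*=\frac{\ell}{\pi^2}\sqrt{\frac{g\rho_{\max}}2},\qquad b=\frac1{\rho_{\max}}\Big(\frac1\ell\int_0^\ell|\psi_0|^4dz\Big)^{1/2}. \tag{3}
$$

The numbers $\ell\rho_{\max}$ and $b$ depend only on the $c_k(0)$. Thus $\xi_*\propto\sqrt{g\ell}$.

**Theorem.** *Fix initial amplitudes $c_k(0)$ that decay at least exponentially in $k$. Below, $o(1)$ refers to $g\ell\to\infty$.*

*(a) For each $\delta\in(0,1)$ there is a constant $C$ such that, for all sufficiently large $g\ell$,*

$$
\sup_{t\in\mathbb R}\sum_k|c_k(t)|^2e^{(1-\delta)k/\xi_*}\le C. \tag{4}
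$$

*(b) The localization length satisfies*

$$
\big(\pi b/8-o(1)\big)\,\xi_*\le\xi_{\rm loc}\le\big(1+o(1)\big)\,\xi_*. \tag{5}
$$

*(c) Suppose the numbers $|c_k(0)|^2$ are linearly independent over the rationals. Then, outside a countable set of values of $g\ell$,*

$$
\xi_{\rm loc}=\big(1+o(1)\big)\,\frac{\ell}{\pi^2}\sqrt{\frac{g\rho_{\max}}2}. \tag{6}
$$

*(d) For every $g>0$ one has $\mathcal E/3\le k_c^2\le\mathcal E$, where*

$$
\mathcal E=\sum_kk^2|c_k(0)|^2+\frac{g\ell}{2\pi^2}\Big(\ell\int_0^\ell|\psi_0|^4dz-1\Big). \tag{7}
$$

*(e) The density satisfies $\sup_{z,t}|\psi|^2\le(1+o(1))\rho_{\max}$.*

Parts (a), (b), (d) and (e) cover the two-mode initial states of Ref. [3]. The bracket in Eq. (7) is positive because $|\psi_0|$ is not constant. So (b) and (d) prove that $\xi_{\rm loc}/k_c$ stays between two positive constants. The lower bound in (b) also excludes any decay faster than exponential.

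The hypothesis of (c) holds for $c_k(0)\propto e^{-k}$. It also holds almost surely after an arbitrarily small random analytic perturbation of any profile, with independent, continuously distributed coefficients. Hence the rate in Eq. (4) cannot be improved in general.

What produces the length $\xi_*$? Reference [3] takes the walls to break integrability. However, odd reflection maps Eq. (1) onto the periodic cubic Schrödinger equation, which is integrable [9,10]. The spectral gaps of the associated Dirac operator are therefore conserved. We show that at strong coupling they fill the interval $[-M,M]$, where $M=\pi\xi_*$, and have negligible length outside it.

This confinement keeps every singularity at a distance of at least $(\pi/2-o(1))/M$ in the variable $x=\pi z/\ell$. The limiting case is the black soliton $M\tanh Mx$. The conserved gaps allow a state that approaches this soliton at the wall, and a nonresonant trajectory passes near that state a positive fraction of the time. This gives Eq. (6). Without nonresonance, the mean force on the wall still forces a singularity within $O(1/M)$, which gives Eq. (5).

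The Theorem also tests the ideal-gas law of Ref. [3], under which the modes below a cutoff $K$ are independent complex Gaussians. Let $\psi_K$ be the part of $\psi$ in those modes, let $\eta=\sum_{k>K}n_k$, and consider the observable

$$
\mathcal A=\int_0^\ell\big(|\psi_K|-2\sqrt{\rho_{\max}}\big)_+^2\,dz.
$$

By (e), its time average is at most $\eta$ for large $g\ell$. Under the Gaussian law with variances $n_k$, its integrand has a mean that is convex in the local variance. Jensen's inequality then gives

$$
\langle\mathcal A\rangle\ge\mathbb E\big(\sqrt{1-\eta}\,|Z|-2\sqrt{\ell\rho_{\max}}\big)_+^2,
$$

with $Z$ a standard complex Gaussian. For $\eta\le1/2$ this exceeds a positive constant independent of $g$ and $K$. The Gaussian law therefore fails when $\eta$ is small, which is the regime for which it was proposed. An approximate Rayleigh–Jeans shape of the $n_k$ alone is not excluded.

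Several questions remain open. For exactly two excited modes we obtain Eq. (5) but not Eq. (6). We do not estimate how large $k$ or the averaging time must be for Eq. (6) to become visible. The proof uses integrability, so it does not extend to the field–matter model of Ref. [2] or to the anharmonic chain also studied in Ref. [3]. Within these limits, Eqs. (4) and (7) give predictions for one-dimensional condensates in box traps.

---

# Supplementary Information

## S1. Spectral setting

Put $x=\pi z/\ell$, rescale time by $(\pi/\ell)^2$, and set $u=(\ell/\pi)\sqrt{g/2}\,\psi$. Extend $u$ to an odd $2\pi$-periodic function. Then

$$
iu_t=-u_{xx}+2|u|^2u,\qquad \frac1\pi\int_0^\pi|u|^2dx=\gamma\equiv\frac{g\ell}{2\pi^2}.
$$

The periodic flow is global and preserves oddness, so it solves Eq. (1). The initial datum is $u_0=Mw$, where $M=\pi\xi_*$ and $w$ is a fixed analytic function with $\max_{\mathbb R}|w|=1$. We write $f^\#(\lambda)=\overline{f(\bar\lambda)}$.

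For a potential $v$, the Zakharov–Shabat system is

$$
\Psi_1'=i\lambda\Psi_1-\bar v\Psi_2,\qquad \Psi_2'=-v\Psi_1-i\lambda\Psi_2. \tag{S1}
$$

With $f=\Psi_2/\Psi_1$, it implies

$$
(|\Psi_1|^2-|\Psi_2|^2)'=-2\,{\rm Im}\lambda\,|\Psi|^2,\qquad f'=-v-2i\lambda f+\bar vf^2. \tag{S2}
$$

It also has the symmetry $(\Psi_1,\Psi_2)\mapsto(\Psi_2^\#,\Psi_1^\#)$, with $\#$ acting on $\lambda$.

Let $W(\lambda)$ be the monodromy matrix and $\Delta={\rm tr}\,W$. Let $e^{2\pi q(\lambda)}$ be the larger modulus of the two eigenvalues of $W$. Denote by $\mathrm{Iso}$ the set of periodic potentials with the same $\Delta$ as $u_0$. It is invariant under the flow, translations and phase rotations. We use the following published facts.

**(F1)** [10,11] The zeros of $\Delta^2-4$ are real. They satisfy $\lambda_k^-\le\lambda_k^+<\lambda_{k+1}^-$ and $\lambda_k^\pm-k/2\to0$ as $|k|\to\infty$. On the real axis, $|\Delta|\ge2$ exactly on the union $G$ of the gaps $[\lambda_k^-,\lambda_k^+]$. The function $\chi=(1,-1)W(1,1)^T$ has one zero $\mu_k$ in each gap, called a Dirichlet eigenvalue, and

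$$
\frac{\chi^2}{\Delta^2-4}=\prod_k\frac{(\lambda-\mu_k)^2}{(\lambda-\lambda_k^-)(\lambda-\lambda_k^+)}. \tag{S3}
$$

For any choice of one endpoint from each gap, exactly one $v\in\mathrm{Iso}$ has these as its Dirichlet eigenvalues.

**(F2)** [10] The set $\mathrm{Iso}$ is compact in every Sobolev space. It is a torus with one angle $\theta_k$ for each open gap, conjugate to an action $I_k\propto\int_{\lambda_k^-}^{\lambda_k^+}q\,d\lambda$. A phase rotation shifts all angles equally. The flow advances the angles with constant frequencies $\omega_k$. These are real-analytic functions of $v\in H^1$, and in terms of the Fourier coefficients $\hat v_j$,

$$
\omega_k=k^2+4\sum_j|\hat v_j|^2-2|\hat v_k|^2+o(\|v\|_{H^1}^2). \tag{S4}
$$

Now let $\iota v(x)=-v(-x)$; see also Ref. [12]. If $\Psi(x)$ solves (S1), then $\Psi(-x)$ solves it for $\iota v$ at $-\lambda$. Thus $\iota$ reflects the gaps and the Dirichlet eigenvalues, and $G=-G$. For odd $v$, all solutions at $\lambda=0$ are even. Hence $W(0)=1$ and the central gap is closed.

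The map $\iota$ is canonical and exchanges $I_k$ with $I_{-k}$. Measuring angles from $u_0$, the odd potentials in $\mathrm{Iso}$ therefore form the subtorus $\mathrm{Iso}_{\rm odd}=\{\theta_k=\theta_{-k}\}$.

Let $\mathcal O\subset\mathrm{Iso}_{\rm odd}$ be the closure of $\{e^{i\alpha}u(t):\alpha,t\in\mathbb R\}$. By the Kronecker–Weyl theorem, time averages of continuous phase-invariant observables equal their Haar averages over $\mathcal O$. Moreover $\mathcal O=\mathrm{Iso}_{\rm odd}$ provided that

$$
\sum_{k\ge1}m_k\omega_k\ne0 \tag{S5}
$$

for every nonzero, finitely supported integer sequence with $\sum_k m_k=0$.

## S2. Confinement of the gaps

**Lemma 1.** *For each $\delta>0$ there are $c,C>0$ such that*

$$
|G\cap[\Lambda,\Lambda+1]|\le CM^2e^{-c\Lambda}\qquad\text{for }M\ge1,\ \Lambda\ge(1+\delta)^2M.
$$

*Consequently, for all $\delta,Y>0$,*

$$
\int_{G\setminus[-(1+\delta)M,(1+\delta)M]}e^{Y|\lambda|/M}d\lambda\to0\qquad(M\to\infty). \tag{S6}
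$$

*Proof.* We first construct an approximate periodic Riccati solution, in the manner of the complex WKB method. Choose $a>0$ with $|w|\le1+\delta$ on $|{\rm Im}\,x|\le a$. Put $R=(1+\delta)M$, take $\lambda\ge(1+\delta)R$, and set $\varrho=R/\lambda<1$. Write

$$
\mathcal F(x,h)=-u_0(x)-2i\lambda h+u_0^\#(x)h^2.
$$

For each real $x$, solve $\partial_yh=i\mathcal F(x+iy,h)$ downward from $h=0$ at $y=a$. On $|h|=\varrho$ we have $\partial_y|h|\ge2\lambda\varrho-R(1+\varrho^2)>0$. So $|h|\le\varrho$ all the way down to $y=0$.

The defect $\epsilon=\partial_xh-\mathcal F$ equals $u_0$ at $y=a$ and obeys $\partial_y\epsilon=(2\lambda+2iu_0^\#h)\epsilon$. On the real axis, $h$ is therefore periodic and

$$
h'=\mathcal F(x,h)+\epsilon,\qquad|\epsilon|\le Re^{-c\lambda},\qquad c=2a[1-(1+\delta)^{-2}].
$$

Suppose $\lambda$ lies inside an open gap, and let $\Psi$ be the growing Floquet solution. The quantity $|\Psi_1|^2-|\Psi_2|^2$ is conserved but also grows over a period, so it vanishes. Hence $X=\Psi_2-h\Psi_1$ satisfies $|X|\ge(1-\varrho)|\Psi_1|$. Direct differentiation gives

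$$
X'=(\bar u_0h-i\lambda)X-\epsilon\Psi_1,
$$
$$
(1-|h|^2)'=2{\rm Re}(\bar u_0h)(1-|h|^2)-2{\rm Re}(\bar h\epsilon).
$$

The logarithmic derivative of $|X|^2/(1-|h|^2)$ is thus at most $4|\epsilon|/(1-\varrho)$. Integrating over a period yields $q(\lambda)\le CMe^{-c\lambda}$.

Next we recall the classical bound on a gap by $q$ [13]. For an interval $(\alpha,\beta)$ inside a gap, put

$$
q_0={\rm Re}\sqrt{(\lambda-\alpha)(\beta-\lambda)}.
$$

Both $q$ and $q_0$ are continuous, and harmonic off $\mathbb R\setminus(\alpha,\beta)$. On that set $q\ge0=q_0$.

For ${\rm Im}\lambda>0$, the decaying Floquet solution has $|\Psi_2|<|\Psi_1|$ by (S2), so $(\ln|\Psi_1|)'\le M-{\rm Im}\lambda$. Thus $q\ge|{\rm Im}\lambda|-M$, whereas $q_0\le|{\rm Im}\lambda|+(\beta-\alpha)/2$. The difference $q-q_0$ is bounded below, and the minimum principle makes it nonnegative. At the midpoint this gives $\beta-\alpha\le2\sup_{(\alpha,\beta)}q$.

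Finally, the gap edges are the eigenvalues of the self-adjoint problem (S1) on a circle of length $4\pi$. The potential is a perturbation of norm $M$, and the free eigenvalues are the numbers $k/2$, each double. A unit interval therefore meets at most $CM$ gaps. This proves the first claim. Summing it, and using $G=-G$, gives (S6). ∎

## S3. Weyl function and tau function

**Lemma 2.** *For $v\in\mathrm{Iso}$ and $\lambda\notin G$, the matrix $W$ has a unique eigenvector $(1,F)$ with $|F|<1$. The function $F$ is analytic, and*

$$
F(\lambda)=\frac1{2\pi i}\int_G\frac{J(p)\,dp}{p-\lambda},\qquad|J|\le2. \tag{S7}
$$

*For ${\rm Im}\lambda>0$,*

$$
F(\lambda)=\int_0^\infty A(s)e^{2i\lambda s}ds,\qquad A(s)=\frac1\pi\int_GJ(p)e^{-2ips}dp. \tag{S8}
$$

*If $v$ is odd, then $F$ is even and $A$ is odd.*

*Proof.* For nonreal $\lambda$, integrate the first equation of (S2) over a period. The eigenvalues of $W$ lie off the unit circle, and its two eigenvectors have opposite signs of $|\Psi_1|^2-|\Psi_2|^2$. For real $\lambda\notin G$ the signs are again opposite, because $W$ is an elliptic element of $SU(1,1)$. The eigenvalues are simple in both cases, so $F$ is analytic.

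For ${\rm Im}\lambda>0$, the chosen solution decays and has $|f|<1$ everywhere. The Riccati equation gives $F=\int_0^\infty(v-\bar vf^2)e^{2i\lambda x}dx$, so $F\to0$ as $\lambda\to i\infty$.

Apply Cauchy's formula to $F(p)/(p-\lambda_0)$, using the circles $|p|=k/2+1/4$, which avoid $G$ for large $k$. Let $k\to\infty$ and then $\lambda_0\to i\infty$. Since $|G|<\infty$, this gives (S7), with $J$ the jump of $F$ across $G$. Equation (S8) follows by integration. The parity statement follows from the action of $\iota$. ∎

We call $F$ the Weyl function of $v$. By Lemma 1, $A$ is analytic near the real axis. Let $T$ be the convolution operator

$$
(T\alpha)(s)=\int_0^sA(s-r)\alpha(r)\,dr\quad\text{on }L^2(0,x).
$$

Put $K_x=TT^*$ and define the Fredholm determinant $\tau(x)=\det(1-K_x)$. Rescaled to $[0,1]$, the kernel of $K_x$ is

$$
x^2\int_0^{\min(s,s')}A\big(x(s-r)\big)A^\#\big(x(s'-r)\big)dr. \tag{S9}
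$$

This continues $K_x$ and $\tau$ analytically to any disc about $0$ in which $A$ is analytic.

The next lemma is a form of Krein's inverse theory [14] and of Dyson's determinant formula [15]. We include a proof in our conventions. It applies equally to $v=\tanh x$, used below.

**Lemma 3.** *For $x>0$,*

$$
v(x)=[(1-K_x)^{-1}A](x),\qquad(\ln\tau)''=-|v|^2. \tag{S10}
$$

*Moreover $\tau(0)=1$, $\tau'(0)=0$, $A(0)=v(0)$ and $A'(0)=v'(0)$.*

*Proof.* In Fourier space, $T$ is a compression of multiplication by $F$. It is compact, and $|F|<1$ on a set of positive measure. Since the transform of a function on $(0,x)$ is entire, $\|T\|<1$.

Let $\Phi$ solve (S1) with $\Phi(x)=(e^{i\lambda x},0)$. Its Volterra series gives

$$
\Phi(0)=(1+\hat\alpha,\hat\beta),\qquad\hat\alpha(\lambda)=\int_0^x\alpha(s)e^{2i\lambda s}ds,
$$

and likewise for $\hat\beta$, with $\alpha,\beta$ continuous. The first term of $\beta$ is $v(s)$. The higher terms are integrals over regions whose volume vanishes as $s\to x$. Hence $\beta(x)=v(x)$.

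Let $\Psi$ be the decaying solution with $\Psi(0)=(1,F)$. Its Wronskians with $\Phi$ and with $(\Phi_2^\#,\Phi_1^\#)$ are constant, so

$$
(1+\hat\alpha)F-\hat\beta=e^{i\lambda x}\Psi_2(x),\qquad1+\hat\alpha^\#-F\hat\beta^\#=e^{-i\lambda x}\Psi_1(x).
$$

In the upper half-plane, $|\Psi_2(x)|\le|\Psi_1(x)|\le e^{(\|v\|_\infty-{\rm Im}\lambda)x}$. By the Paley–Wiener theorem, the first expression has no Fourier component at $s<x$, and the second has none at $s<0$. These conditions read $\beta=A+T\alpha$ and $\alpha=T^*\beta$. So $\beta=(1-K_x)^{-1}A$, which proves the first formula.

Let $k(s,s')$ be the unscaled kernel of $K_x$. It does not depend on $x$, it vanishes at $s'=0$, and

$$
(\partial_s+\partial_{s'})k=A(s)\overline{A(s')}.
$$

The resolvent kernel satisfies $\Gamma(s,s')=k(s,s')+\int_0^xk(s,r)\Gamma(r,s')dr$. Apply $\mathfrak d=\partial_s+\partial_{s'}+\partial_x$ and integrate by parts in $r$. The boundary terms cancel, leaving

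$$
(1-K_x)\,\mathfrak d\Gamma=A(s)\overline{\beta(s')},\qquad\text{so}\qquad\mathfrak d\Gamma=\beta(s)\overline{\beta(s')}.
$$

Since $(\ln\tau)'=-\Gamma(x,x)$, the second formula follows. The values at $0$ follow from $K_x=O(x^2)$. ∎

## S4. Singularities at strong coupling

Let $\mathcal R$ be the class of functions $F$ analytic off $[-1,1]$, with $|F|\le1$ and $F(\infty)=0$. Equations (S7)–(S9), with $G=[-1,1]$, assign entire functions $A$ and $\tau$ to each of them. We use the disc variable $\zeta$, defined by $\lambda=(\zeta+\zeta^{-1})/2$ and $|\zeta|<1$.

This class describes reflectionless potentials. Analyticity in a strip is classical for their Schrödinger counterparts [16], and the Dirac case is studied in Ref. [17]. The residue argument below adapts a standard regularity argument for multisoliton solutions [18].

**Lemma 4.** *For $F\in\mathcal R$, the function $\tau$ has no zero in $|{\rm Im}\,x|<\pi/2$.*

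*Proof.* By Carathéodory's approximation theorem and Hurwitz's theorem, it suffices to treat finite Blaschke products

$$
F=\zeta Q^*(\zeta)/Q(\zeta),\qquad Q^*(\zeta)=\zeta^NQ^\#(1/\zeta).
$$

Here $Q$ is a polynomial of degree at most $N$ with no zeros in the closed disc.

Suppose $\tau(x)=0$. Then there are functions $\alpha,\beta$ on the segment $[0,x]$, not both zero, with

$$
\beta(s)=\int_0^sA(s-r)\alpha(r)dr,\qquad\alpha(s)=\int_s^xA^\#(r-s)\beta(r)dr.
$$

Insert the representations

$$
A(s)=-\frac1\pi\oint F(p)e^{-2ips}dp,\qquad A^\#(s)=\frac1\pi\oint F^\#(p)e^{2ips}dp,
$$

taken counterclockwise around $[-1,1]$, and integrate against $e^{2i\lambda s}$. For $\lambda$ outside the contour we obtain

$$
F\hat\alpha-\hat\beta=\frac{e^{2i\lambda x}}{2\pi i}\oint\frac{F(p)\hat\alpha(p)e^{-2ipx}}{\lambda-p}dp,
$$
$$
F^\#\hat\beta-\hat\alpha=\frac1{2\pi i}\oint\frac{F^\#(p)\hat\beta(p)}{\lambda-p}dp.
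$$

Regard $F$ as a rational function of $\zeta$ and define

$$
\phi(\zeta)=e^{-ix/\zeta}\big[F(\zeta)\hat\alpha(\lambda)-\hat\beta(\lambda)\big].
$$

The first identity gives $\phi=O(\zeta)$ at $0$. Since $F^\#(1/\zeta)=1/F(\zeta)$, the second gives $\phi=O(F(\zeta)/\zeta)$ at infinity. Hence $P=Q\phi$ is a polynomial of degree at most $N$, with $P(0)=0$.

The function $B=FF^\#=F(\zeta)/F(1/\zeta)$ is a Blaschke product of degree $2N+2$. The equation $B=1$ has $2N+2$ simple roots $e^{i\theta}$ on the unit circle, including $\pm1$. At each root $F(e^{i\theta})=F(e^{-i\theta})$, so

$$
\phi(e^{-i\theta})=e^{2x\sin\theta}\phi(e^{i\theta}).
$$

For $j=0,\pm1$, the rational function

$$
\frac{\zeta^{j-1}\phi\phi^\#}{1-B}=\frac{\zeta^{j-1}PP^\#}{QQ^\#-\zeta^2Q^*Q^{*\#}}
$$

is regular at $0$ and is $O(\zeta^{-2})$ at infinity. Its residues therefore sum to zero. Using $\zeta B'=|B'|$ at the roots, we get

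$$
\sum_\theta\frac{|\phi(e^{i\theta})|^2}{|B'(e^{i\theta})|}\,e^{2\bar x\sin\theta}e^{ij\theta}=0.
$$

If $x$ is real, the case $j=0$ forces $\phi=0$ at every root. Otherwise, combining $j=\pm1$ gives

$$
\sum_\theta\frac{|\phi(e^{i\theta})|^2}{|B'(e^{i\theta})|}\,e^{2{\rm Re}\,x\,\sin\theta}\sin\theta\,\sin(2\,{\rm Im}\,x\,\sin\theta)=0.
$$

For $0<|{\rm Im}\,x|<\pi/2$ all terms have the same sign. So $\phi$ vanishes at the $2N$ roots other than $\pm1$.

In both cases $P\equiv0$. Then $F(\zeta)\hat\alpha=\hat\beta=F(1/\zeta)\hat\alpha$. As $B\not\equiv1$, it follows that $\alpha=\beta=0$, a contradiction. ∎

**Lemma 5.** *Let $F\in\mathcal R$ be even, with $\sigma=|A'(0)|>0$. Then $\sigma\le1$, and $\tau(iy)=0$ for some $0<y\le4/\sigma$. If $\sigma=1$, then $\tau(i\pi/2)=0$.*

*Proof.* We have $F=-A'(0)\zeta^2+O(\zeta^4)$. Schwarz's lemma gives $\sigma\le1$, with equality only if $F$ is a unimodular multiple of $\zeta^2$.

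For $v=\tanh x$, substitution shows that

$$
f=i\zeta\,\frac{\tanh x+i\zeta}{1+i\zeta\tanh x}
$$

solves (S2), and $|f|<1$. The Weyl function of $\tanh x$ is thus $-\zeta^2$, and (S10) gives $\tau=e^{-x^2/2}\cosh x$. A constant phase in $F$ does not change $\tau$. This settles the case $\sigma=1$.

In general, put $a(s)=iA(is)$. Since $A$ is odd, (S9) shows that $\tau(iy)=\det(1-T_yT_y^*)$, where $T_y$ is convolution with $a$ on $L^2(0,y)$. The norm $\|T_y\|$ is continuous in $y$ and starts at zero. So if $\tau(iy)\neq0$ on $[0,Y]$, then $\|T_Y\|<1$.

Sarason's theorem [19] states that such a truncated convolution is the compression of a bounded analytic multiplier of the same norm. It supplies a function $\tilde F$ on ${\rm Re}\lambda>0$ with $|\tilde F|\le1$ and

$$
\tilde F-\int_0^Ya(s)e^{-2\lambda s}ds=O(e^{-2Y{\rm Re}\lambda}).
$$

Termwise integration gives $F=\int_0^\infty a(s)e^{-2\lambda s}ds$ for ${\rm Re}\lambda>1$. Hence $D=F-\tilde F$ is $O(e^{-2Y\lambda})$ as $\lambda\to+\infty$.

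The map $\kappa=\sqrt{\lambda^2-1}$ sends $\{{\rm Re}\lambda>0\}\setminus(0,1]$ onto the right half-plane. There $|D|\le2$, so the Phragmén–Lindelöf principle gives $|D|\le2e^{-2Y{\rm Re}\kappa}$.

Now use the variable $E=\lambda^2$ and the circle $E=1+e^{i\varphi}$. Inside it, $\tilde F$ is bounded and analytic. Outside it, $F$ is bounded and analytic, with $F=-A'(0)/(4E)+O(E^{-2})$. Therefore

$$
\frac\sigma4=\Big|\frac1{2\pi i}\oint D\,dE\Big|\le\frac1\pi\int_{-\pi}^\pi e^{-2Y\cos(\varphi/2)}d\varphi\le\frac1Y.
$$

Thus $Y\le4/\sigma$, and a zero must occur in $(0,4/\sigma]$. ∎

Let $r(v)$ be the half-width of the largest strip about the real axis in which $v$ is analytic.

**Proposition 6.** *(i) For $Y<\pi/2$ there is a constant $C$ such that, for all large $M$, every $v\in\mathrm{Iso}$ is analytic with $|v|\le CM$ on $|{\rm Im}\,x|\le Y/M$.*

*(ii) Let $M\to\infty$ along a sequence, and let $v_M\in\mathrm{Iso}_{\rm odd}$ satisfy $|v_M'(0)|/M^2\to\sigma>0$. Then $\sigma\le1$ and $\limsup Mr(v_M)\le4/\sigma$. If $\sigma=1$, then $\limsup Mr(v_M)\le\pi/2$.*

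*Proof.* Take any sequence $v_M\in\mathrm{Iso}$ with $M\to\infty$. The rescaled potential $V_M(x)=M^{-1}v_M(x/M)$ has Weyl function $F_M(\lambda)=F(M\lambda)$. Its jump density is bounded by $2$.

Along a subsequence these densities converge weak-*. By (S6), the limit is supported in $[-1,1]$, and the tails vanish even with exponential weights. Hence $F_M$ converges off the real axis to some $F_\infty\in\mathcal R$, and $A_M\to A_\infty$ uniformly on compact subsets of $\mathbb C$. By (S9), the kernels and the tau functions also converge locally uniformly. In particular $V_M'(0)=A_M'(0)$ is bounded as $M\to\infty$.

(i) By Lemma 4, the limiting operator $1-K_x$ is invertible for $|x|\le Y$. For large $M$ in the subsequence, the first formula of (S10) therefore extends $V_M$ from $[0,Y]$ analytically to this disc, with a uniform bound.

The sequence was arbitrary, so this holds uniformly over $\mathrm{Iso}$ for large $M$. Applying it to all translates shows that $v$ is real-analytic, and that these discs continue it to the stated strip.

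(ii) Here $F_\infty$ is even and $|A_\infty'(0)|=\sigma$. Lemma 5 gives a zero $iy$ of $\tau_\infty$. By Hurwitz's theorem, $\tau_M$ has zeros converging to $iy$.

By (S10), $\tau_M$ is the exponential of a second primitive of $-V_MV_M^\#$. It cannot vanish in a disc about $0$ where $V_M$ is analytic. Thus $\limsup Mr(v_M)\le y$ along the subsequence. Every subsequence has a further subsequence of this kind, which proves the claim. ∎

## S5. Trace formulas and virial identities

**Lemma 7.** *Every $v\in\mathrm{Iso}$ satisfies $|v|\le|G|/2$. Some $v\in\mathrm{Iso}_{\rm odd}$ has $|v'(0)|\ge M^2$.*

*Proof.* We derive the two standard trace formulas [11] in our conventions. The eigenvectors of $W$ are $(1,F)$ and $(F^\#,1)$. Expanding $(1,1)$ in this basis gives

$$
\frac{\chi^2}{\Delta^2-4}=\Big[\frac{(1-F)(1-F^\#)}{1-FF^\#}\Big]^2.
$$

By Lemmas 2 and 3,

$$
F=\frac{iv(0)}{2\lambda}-\frac{v'(0)}{4\lambda^2}+O(\lambda^{-3})\qquad(\lambda\to\pm i\infty).
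$$

Compare with the logarithm of (S3). Lemma 1 justifies expanding it term by term. At order $\lambda^{-1}$,

$$
2\,{\rm Im}\,v(0)=\sum_k(\lambda_k^++\lambda_k^--2\mu_k).
$$

Phase rotations and translations then give $|v|\le|G|/2$. Taking $v=u_0$ shows that $|G|\ge2M$.

If $v(0)=0$, the order $\lambda^{-2}$ gives

$$
2\,{\rm Re}\,v'(0)=\sum_k\big[(\lambda_k^+)^2+(\lambda_k^-)^2-2\mu_k^2\big].
$$

By (F1), choose $v$ with each $\mu_k$ at the endpoint of its gap nearer to $0$. The potential $\iota v$ has the same Dirichlet eigenvalues, so $v$ is odd by uniqueness. For this potential,

$$
{\rm Re}\,v'(0)=\int_G|\lambda|\,d\lambda\ge\frac{|G|^2}4\ge M^2.\qquad∎
$$

Let $\langle\cdot\rangle$ denote the average over time and over $x\in[0,\pi]$. Put $\nu=|u|^2$ and $\mathcal K=\langle|u_x|^2\rangle$. The conserved energy density is $e=\mathcal K+\langle\nu^2\rangle$.

**Lemma 8.** *The time average of $|u_x(0,t)|^2$ is at least $b^2M^4$. Also,*

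$$
(e-\gamma^2)/3\le\mathcal K\le e-\gamma^2.
$$

*Proof.* With $j={\rm Im}(\bar uu_x)$, the local conservation laws are

$$
\nu_t+2j_x=0,\qquad j_t+\Pi_x=0,\qquad\Pi=2|u_x|^2+\nu^2-\nu_{xx}/2.
$$

At the walls, $j=\nu_x=0$ and $\Pi=|u_x|^2$. Therefore

$$
\frac d{dt}\int_0^\pi(\pi-x)j\,dx=\pi|u_x(0,t)|^2-\int_0^\pi(2|u_x|^2+\nu^2)dx.
$$

The integral on the left is bounded in time. So the mean of $|u_x(0,t)|^2$ equals $2\mathcal K+\langle\nu^2\rangle$. This is at least $e$, and evaluating $e$ at $t=0$ gives $e\ge b^2M^4$.

Next we use an interaction virial of the type in Ref. [20]. Let $m(x)=\int_0^x(\nu-\gamma)dx'$, which vanishes at both walls. Since $m_t=-2j$ and $\nu|u_x|^2=j^2+\nu_x^2/4$,

$$
\frac d{dt}\int_0^\pi mj\,dx=\int_0^\pi\big[\nu_x^2+(\nu-\gamma)\nu^2-2\gamma|u_x|^2\big]dx.
$$

Average in time. The Cauchy–Schwarz inequality gives $\langle\nu^3\rangle\ge\langle\nu^2\rangle^2/\gamma$ and $\langle\nu^2\rangle\ge\gamma^2$. Hence

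$$
2\gamma\mathcal K\ge\langle\nu^3\rangle-\gamma\langle\nu^2\rangle\ge\gamma\big(\langle\nu^2\rangle-\gamma^2\big)=\gamma(e-\mathcal K-\gamma^2).
$$

This is the lower bound on $\mathcal K$. The upper bound follows from $\langle\nu^2\rangle\ge\gamma^2$. ∎

## S6. Proof of the Theorem

**(a)** Apply Proposition 6(i) with $Y=(1-\delta)\pi/2$, and use Parseval's identity on the lines ${\rm Im}\,x=\pm Y/M$. We have $|\hat u_{\pm k}|^2=\gamma|c_k|^2/2$, and the ratio $M^2/\gamma=\ell\rho_{\max}$ is fixed. Since $2Y/M=(1-\delta)/\xi_*$, Eq. (4) follows.

**(b)** The upper bound follows by averaging Eq. (4) in time.

For the lower bound, take any $y<1/(2\xi_{\rm loc})$. Then $\sum_kn_ke^{2yk}<\infty$. The $n_k$ are Haar averages over $\mathcal O$, so Tonelli's theorem gives $r(v)\ge y$ for almost every $v\in\mathcal O$. Thus

$$
r(v)\ge\frac1{2\xi_{\rm loc}}\quad\text{for Haar-almost every }v\in\mathcal O. \tag{S11}
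$$

By Lemma 8, the set $\{v\in\mathcal O:|v'(0)|\ge bM^2\}$ has positive measure. Choose $v_M$ in this set satisfying (S11). Proposition 6(ii), applied along subsequences, gives

$$
\limsup\frac{M}{2\xi_{\rm loc}}\le\frac4b.
$$

With $M=\pi\xi_*$, this is the lower bound in Eq. (5).

**(c)** Fix an integer sequence $(m_k)$ as in (S5). By (F2), $\sum_km_k\omega_k$ is a real-analytic function of $\sqrt\gamma$ along the family of initial data. By (S4), as $\gamma\to0$ it equals

$$
\sum_km_kk^2-\gamma\sum_km_k|c_k(0)|^2+o(\gamma).
$$

The coefficient of $\gamma$ is nonzero by hypothesis, so the zeros of this function are isolated. There are countably many sequences $(m_k)$. Hence (S5) holds, and $\mathcal O=\mathrm{Iso}_{\rm odd}$, for all but countably many $g\ell$.

For these values, the set

$$
\{v\in\mathcal O:|v'(0)|>(1-1/M)M^2\}
$$

is open, and it is nonempty by Lemma 7. It therefore has positive Haar measure. Choose $v_M$ in it satisfying (S11). Proposition 6(ii) now applies with $\sigma=1$ and gives $\limsup M/(2\xi_{\rm loc})\le\pi/2$. Together with (b), this proves Eq. (6).

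**(d)** This is Lemma 8, because $k_c^2=\mathcal K/\gamma$ and $\mathcal E=(e-\gamma^2)/\gamma$.

**(e)** Equation (S6) gives $|G|\le(2+o(1))M$. Lemma 7 then gives $|u|\le(1+o(1))M$ at all times. ∎
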